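# A short proof of the formula for the differential in the ech/Heegaard Floer correspondence

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Kutluhan, Lee and Taubes identified the embedded contact homology complex of a certain connect sum of a 3-manifold M with copies of $S^1\times S^2$. It is the tensor product of the Heegaard Floer complex of M with an explicit second factor. This paper gives a short proof over $\mathbb Z$, including the grading and the canonical endomorphisms. The proof deforms the rule that joins the handles to the Heegaard region until the two decouple, and a maximum principle controls the deformation. Two formulas in the original statement need adjustment and are proved in adjusted form.

The isomorphism in [KLTI] between Heegaard Floer and Seiberg-Witten Floer homology passes through the embedded contact homology (ech) of an auxiliary manifold Y, constructed in [KLTII]. Theorem 1.1 of [KLTIII] computes the ech differential, and its proof fills about two hundred pages. I know of no other proof. Colin, Ghiggini and Honda [CGH] relate the two homologies through open books, but they use other chain complexes and do not obtain this formula.

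The proof below takes four ideas from [KLTIII]. Curves in a handle are written as graphs, a matching condition is interpolated, an approximate solution is corrected by continuity, and kernels are oriented by an asymptotic coefficient. The zero counting in Section 2 is the method of automatic transversality (see [W]), and the language of seams comes from [WW]. The savings have four sources.

- The interpolation is anchored at constants, while that of [KLTIII] is anchored at a chosen curve. It is therefore translation invariant, and the nonlinear boundary value problems of Sections 3–6 there reduce to one problem with constant boundary values.
- One linear barrier replaces the blow-up arguments that confine the curves.
- A topological index formula shows in advance that a curve has at most one puncture in the handles.
- The signs are transported along the same interpolation.

No result of [KLTIII] is used. From [KLTII] I use the construction of the chain complex and an explicit holomorphic foliation. The sections are as follows.

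1. THE TWO CHAIN COMPLEXES AND THE THEOREM
2. CURVES IN A HANDLE
3. CURVES THAT NEARLY OBEY LIPSHITZ'S BOUNDARY CONDITIONS
4. THE COBORDISM
5. PROOF OF THEOREM 1.1

The prefix II marks a reference to [KLTII], and numbering follows the arXiv versions. Constants $c_0$, and those implied by $O(\varepsilon)$, depend only on the Heegaard data and the almost complex structure $J_{HF}$.

## 1. The two chain complexes and the theorem

### a) The geometry of Y

*Part 1*: Fix a closed oriented 3-manifold M, a Spin$^{\mathbb C}$ structure, and Heegaard data as in Section II.1. The data include a self-indexing Morse function $f$, a Heegaard surface $\Sigma$ of genus $G$ with base point $z_0$, and a pairing $\Lambda$ of the index 1 and index 2 critical points. Identify $f^{-1}(1,2)$ with $(1,2)\times\Sigma$. Write $t=f$ and $r=\min(t-1,2-t)$.

Each $p\in\Lambda$ labels attaching circles $\alpha_p$ (for $t=1$) and $\beta_p$ (for $t=2$). Each circle is the locus $h=0$ in an annulus with coordinates $(\phi,h)$, where $\phi\in\mathbb R/2\pi\mathbb Z$. There the area form of $\Sigma$ is $w=\sqrt6\,d\phi\wedge dh$. Where two annuli cross, the angle of each is the function $h$ of the other, up to a sign and an additive constant.

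A domain $D$ has a Maslov index $\mu(D)$, an Euler measure $e(D)$ and multiplicities $n_z(D)$. By Lemma II.1.1, $\operatorname{area}(D)-\mu(D)$ depends only on the two generators that $D$ joins. Hence only finitely many domains $D\ge0$ have $\mu(D)\le1$.

*Part 2*: The manifold Y is made by attaching a handle $\mathcal H_0$ between the extrema of $f$ and a handle $\mathcal H_p$ for each pair $p$. Its stable Hamiltonian structure $(a,w)$ depends on parameters $\delta$, $x_0<\delta^3$ and $R\ge-c_0\ln x_0$. In the coordinates $(u,\theta,\phi)$ on $\mathcal H_p\subset\mathbb R\times S^2$,

$$h=F\cos\theta\sin^2\theta,\qquad a_0=m(1-3\cos^2\theta)\,du-\sqrt6\,h\,d\phi,$$
$$a=a_0+d\big(g(1-3\cos^2\theta)\big),\qquad w=da_0. \tag{1.1}$$

Here $m,F,g$ are functions of $u$. The function $m\geq0$ equals $x_0$ in the middle of the handle and vanishes near its ends. The function $F$ increases with $|u|$, and $x_0<F(0)<2x_0$. The function $g$ is odd and $g'>0$. The kernel of $w$ is spanned by a vector field $v$, which is a positive multiple of

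$$F(1-3\cos^2\theta)\,\partial_u+F'\cos\theta\sin\theta\,\partial_\theta-\sqrt6\,m\cos\theta\,\partial_\phi .$$

It preserves $h$. Its only closed orbits in $\mathcal H_p$ are the positive hyperbolic orbits $\hat\gamma_p^\pm$, where $u=0$ and $\cos\theta=\pm1/\sqrt3$. Let $\pm h_0$ be the values of $h$ on them.

The trajectories that cross the handle where $1-3\cos^2\theta>0$ have $|h|<h_0$. Call them *segments*. The change of $\phi$ along a segment is a function $\Delta(h)$ with

$$\Delta'(h)=-\sqrt6\int\frac{m\,(1+3\cos^2\theta)}{F^2(1-3\cos^2\theta)^3}\,du<-3 . \tag{1.2}$$

As $h\to\pm h_0$ the segment spirals ever longer near $\hat\gamma_p^\pm$, so $\Delta$ maps onto $\mathbb R$.

*Part 3*: Let $W\subset Y$ be the union of the region $1<f<2$ with the parts of the $\mathcal H_p$ where $1-3\cos^2\theta>0$. For $\eta>0$, let $N_\eta\subset[1,2]\times\Sigma$ be the set where $r\le\eta$ and $|h|\le\eta$. This refers to an $\alpha$ annulus when $t$ is near 1 and to a $\beta$ annulus when $t$ is near 2.

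Put $\varepsilon=c_0\delta^2>h_0$. Then $W$ is the union of the *standard region* $((1,2)\times\Sigma)\setminus N_\varepsilon$, where $v=\partial_t$, and one *core* in each handle, where $|h|\le\varepsilon$. The coordinates $(\phi,h)$ of $\mathcal H_p$ agree with those of the annuli around $\alpha_p$ and $\beta_p$.

### b) The generators

Let $\mathcal Z_{HF}$ be the set of Heegaard Floer generators in the given Spin$^{\mathbb C}$ structure, and let $\mathrm O=\{0,1,-1,\{1,-1\}\}$. By Proposition II.2.8, the generators of the ech complex have labels

$$\big((\hat\upsilon,k),(\mathfrak k_p,o_p)_{p\in\Lambda}\big)\in(\mathcal Z_{HF}\times\mathbb Z)\times(\mathbb Z\times\mathrm O)^\Lambda .$$

The underlying orbit set $\Theta$ follows the chords given by $\hat\upsilon$ to within $O(\varepsilon)$, and crosses each $\mathcal H_p$ in one segment. The label $o_p$ says which of $\hat\gamma_p^\pm$ it contains. The label $k$ drops along a curve by the curve's intersection number with the closed orbit $\gamma^{(z_0)}$ through $z_0$.

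To define $\mathfrak k_p$, choose a real lift $A_p(\hat\upsilon)$ of the angle of $\hat\upsilon$ on $\alpha_p$ minus its angle on $\beta_p$. The segment has $\Delta=A_p(\hat\upsilon)-2\pi\mathfrak k_p+O(\varepsilon)$. Thus $\mathfrak k_p$ counts turns in the direction of $\hat\gamma_p^+$.

A domain $D$ from $\hat\upsilon$ to $\hat\upsilon'$ has boundary arcs on $\alpha_p$ and $\beta_p$ that run from $\hat\upsilon$ to $\hat\upsilon'$. Let $b_p^+$ and $b_p^-$ be the changes of $\phi$ along them. Dragging the ends of a segment along these arcs adds to $\mathfrak k_p$ the integer

$$\nu_p(D)=\tfrac1{2\pi}\big(A_p(\hat\upsilon')-A_p(\hat\upsilon)-b_p^++b_p^-\big). \tag{1.3}$$

### c) The almost complex structure and its foliation

The almost complex structure $J$ on $\mathbb R\times Y$ is invariant under translation of the coordinate $s\in\mathbb R$, and $J\partial_s=v$. It preserves a plane field in Y that is transverse to $v$ and oriented by $w$.

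On the standard region, $J$ is a structure $J_{HF}$ on $\mathbb R\times[1,2]\times\Sigma$ of the sort used by Lipshitz [L]. The function $s+it$ is holomorphic, and so is $\phi+ih$ over each annulus.

On $\mathcal H_p$, the structure $J$ is invariant under rotation of $\phi$, and

$$J\partial_\phi=\sigma\big(6g\cos\theta\sin\theta\,\partial_u-(m+g')(1-3\cos^2\theta)\,\partial_\theta\big)+\sqrt6\,\chi_\delta\,h\,\partial_s . \tag{1.4}$$

Here $\sigma(u,\theta)>0$, and $\chi_\delta$ is a cutoff function equal to 1 near $u=0$.

Propositions II.3.1–II.3.4 foliate the complement of the cylinders $\mathbb R\times\hat\gamma_p^\pm$ by holomorphic *leaves*. In $\mathbb R\times\mathcal H_p$ the leaves are tangent to $\partial_\phi$ and $J\partial_\phi$. They are of the following kinds.

- Each polar cap, where $u=0$ and $1-3\cos^2\theta<0$, is covered by the translates of a plane $P_p^\pm$ with a positive end at $\hat\gamma_p^\pm$.
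- The rest of the exterior of $W$ is filled by spheres homologous to a cross section of $\mathcal H_0$.
- The boundary of $W$ is covered by leaves with one negative end at every $\hat\gamma_p^\pm$.
- The part of $W$ where $u=0$ is covered by annuli with positive ends at $\hat\gamma_p^+$ and $\hat\gamma_p^-$.
- The rest of $W$ is filled by closed surfaces. They meet the standard region in level sets of $(s,t)$.

### d) The two differentials

*Part 1*: A Lipshitz curve is a $J_{HF}$-holomorphic curve with one boundary arc on each $\mathbb R\times\{1\}\times\alpha_p$ and each $\mathbb R\times\{2\}\times\beta_p$. It is asymptotic to generators at $s=\pm\infty$, and none of its components lies in a fiber $\{(s,t)\}\times\Sigma$. It is allowed to be singular. By [L, Sections 3, 4 and 7] and [L2], a generic $J_{HF}$ has the following property.

**(H)** *A Lipshitz curve that is not a union of trivial strips has $\mu\ge1$. Those with $\mu=1$ are embedded and regular, and they are finite in number modulo translation.*

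For $\mu(D)=1$, let $N(D)$ be the signed count of these curves with domain $D$. The differential $\partial_{HF}$ sends $(\hat\upsilon,k)$ to $\sum_DN(D)\,(\hat\upsilon',k-n_{z_0}(D))$.

*Part 2*: The differential $\partial_{ech}$ counts, modulo translation, the embedded curves with ech index $I=1$ that have exactly one component that is not translation invariant. Call their moduli space $\mathcal M_1$. These curves are regular when $J$ is in the residual set $\mathcal J_{ech}$ of Theorem II.A.1. The map $\mathbb U$ is the corresponding count of index 2 curves through a point of $\mathbb R\times\mathcal H_0$.

A 1-cycle in Y acts by counting $\mathcal M_1$ with each curve weighted by its intersection number with the cycle. An M-adapted basis of cycles consists of the following.

- The orbit $\gamma^{(z_0)}$.
- Cycles $\hat\imath^{(z)}$ homologous to $\gamma^{(z)}-\gamma^{(z_0)}$. The points $z$ lie outside the annuli, and the functions $n_z-n_{z_0}$ form a basis of $\operatorname{Hom}(H_2(M),\mathbb Z)$.
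- Cycles $\hat\imath_p$ that avoid $\overline W$ and cross $\mathcal H_p$ along $\theta=0$. Each meets $P_p^+$ once, positively, and meets no other plane.

### e) The theorem

*Part 1*: Regard $\mathbb Z(\mathrm O)$ as the exterior algebra on the odd symbols $\hat\gamma_p^+,\hat\gamma_p^-$, with contractions $\iota_p^\pm$. Let $T_p$ add 1 to $\mathfrak k_p$. Using the Koszul sign rule throughout, set

$$\partial_p=(1+T_p)\,\iota_p^++(1+T_p^{-1})\,\iota_p^- .$$

This is the operator (1.23) of [KLTIII]. Let $\partial_D$ be the summand of $\partial_{HF}$ for the domain $D$, multiplied by $\prod_pT_p^{\nu_p(D)}$.

**Theorem 1.1**: *Fix the Heegaard data and a structure $J_{HF}$ obeying (H). Suppose that $\delta$ is small in terms of these, and that $J\in\mathcal J_{ech}$ extends $J_{HF}$. For any coherent orientations of the ech moduli spaces, there are coherent Heegaard Floer orientations and signs for the generators such that the following hold.*

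- $\partial_{ech}=\sum_D\partial_D+\sum_p\partial_p$.
- *The map $\mathbb U$ lowers $k$ by 1 and fixes the other labels.*
- *The cycles $\gamma^{(z_0)}$, $\hat\imath^{(z)}$ and $\hat\imath_p$ act respectively as*
$$\sum_Dn_{z_0}(D)\,\partial_D,\qquad\sum_D\big(n_z(D)-n_{z_0}(D)\big)\partial_D,\qquad\iota_p^+ .$$
- *Up to an additive constant, $gr_{ech}=gr_{HF}(\hat\upsilon)+2k+\sum_p|o_p|$, where $|o_p|$ is the number of orbits named by $o_p$.*

*Conversely, every coherent Heegaard Floer system occurs if the ech signs are twisted by a homomorphism $H_2(M)\to\{\pm1\}$.*

*Part 2*: When $\nu=0$, one has $\sum_D\partial_D=\partial_{HF}$, and the $\hat\imath^{(z)}$ give the usual generators of the action of $H_1(M)/\text{torsion}$ ([L, Section 8]). The theorem is then the one stated in [KLTIII], except for the action of $\gamma^{(z_0)}$. Both differences are needed.

The action of $\gamma^{(z_0)}$ is stated in [KLTIII] as $\partial_{HF}-\partial_{HF0}$, which gives weight 1 to every domain with $n_{z_0}(D)\ge1$. The definition gives weight $n_{z_0}(D)$, and so does the argument in Section 9c of that paper. The two agree when no domain with $n_{z_0}\ge2$ contributes.

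The shift $\nu$ is omitted in [KLTIII]. It can be removed by a choice of the lifts $A_p$ exactly when it vanishes on periodic domains. This is automatic if $b_1(M)=0$.

For any M it can be arranged by the choice of Heegaard data. Use handleslides to make $\alpha_p$ homologous to $\beta_p$ for $b_1(M)$ values of $p$, and orient their angles alike. It can fail for other data. Take the genus one diagram of $S^1\times S^2$ with two bigons, and orient the two angles oppositely. The bigons then have values of $\nu$ that differ by 2.

Even for such data, the formula $\partial_{ech}=\partial_{HF}+\sum_p\partial_p$ holds after a change of basis. Fix $p$ and let $d=\sum_D\partial_D$. Let $d'$ be the same operator with $T_p$ replaced by $-1$, and write $d=d'+(1+T_p)d''$. Then $d^2=d'^2=0$ gives $d''d+d'd''=0$.

Let $\epsilon$ be exterior multiplication by $\hat\gamma_p^+$, so that $\epsilon\partial_p+\partial_p\epsilon=1+T_p$. Then $1+\epsilon d''$ is invertible and

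$$\Big(d'+\sum_q\partial_q\Big)(1+\epsilon d'')=(1+\epsilon d'')\Big(d+\sum_q\partial_q\Big).$$

Doing this for each $p$ replaces $d$ by $\partial_{HF}$ for another coherent system. It preserves $\mathbb U$, the grading and the filtration by $k$.

### f) The plan of the proof

Apart from the planes, a curve in $\mathcal M_1$ consists of an approximate Lipshitz curve and one graph in each handle. Sections 2 and 3 study these two parts. Section 4 deforms the condition that joins them until the first part is a Lipshitz curve and the graphs have constant angle on their boundaries. The count is evident there, and compactness shows that it does not change. Section 5 supplies the index formula and the signs.

### g) Standard results

The following are used, together with elliptic regularity and linear Fredholm theory.

**(S1)** Distinct irreducible holomorphic curves in an almost complex 4-manifold meet in isolated points with positive local intersection numbers [MW].

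**(S2)** A sequence of holomorphic subvarieties with locally bounded area has a subsequence that converges on compact sets, as currents and as point sets, to a subvariety with multiplicities. The convergence is smooth near smooth points of multiplicity one ([T]; [H1, Section 9]).

**(S3)** Consider an end asymptotic to a nondegenerate orbit or chord. Take a nonzero decaying solution of a linear Cauchy-Riemann equation on it, or the difference of two distinct holomorphic ends with the same limit. This has the form $e^{\lambda s}(\xi+o(1))$, with derivatives, where $\xi$ is a nowhere zero eigenfunction of the asymptotic operator. The winding of $\xi$ is monotone in $\lambda$. Each winding occurs twice for an orbit, and each number of half turns occurs once for a chord. Exponential decay is uniform along a sequence that converges without breaking ([HWZ], [S], [RS]).

**(S4)** The ech index is $I=c_1+Q+CZ$, the sum of the relative Chern number, the relative self-intersection and the Conley-Zehnder terms. It is additive. Its parity is that of the number of positive hyperbolic orbits at the two ends. It equals the Fredholm index for an embedded curve whose ends are simple and distinct at each of $s=\pm\infty$ ([H1], [H2]).

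**(S5)** If a Whitney disk with domain $D$ has intersection number $b$ with the diagonal of $\operatorname{Sym}^G\Sigma$, then $\mu(D)=b+2e(D)$ ([R, Theorem 9.1]).

## 2. Curves in a handle

Fix $p$ and put $r_*=2\varepsilon$. Section 3 chooses small constants $r_1$ and $h_1$ that do not depend on $\delta$. Let $X\subset\mathbb R\times W$ be the union of the core of $\mathcal H_p$ with the adjoining standard points where $r\le r_*$ and $|h|<h_1$.

### a) Graphs and their ends

By (1.4), $h$ is strictly monotone along each leaf in $X$, and each leaf crosses the equator in one circle. Label the leaf by the value $(x,\hat u)$ of $(s,u)$ on that circle. This defines a submersion $\pi$ from $X$ to a strip $B=\mathbb R\times[-L,L]$, with $(\phi,h)$ as coordinates on the fibers.

Write a graph over $B$ as $\zeta=\varphi+i\varsigma$, where $\varphi$ and $\varsigma$ are the values of $\phi$ and $h$. Near $\partial B$, the graph is holomorphic when $\zeta$ is a holomorphic function of $s+ir$ on the $\alpha$ side, or of $s-ir$ on the $\beta$ side.

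Near $\hat\gamma=\hat\gamma_p^\pm$, let $\vartheta$ be the change in $\theta$ measured from $\hat\gamma$ toward the equator. Thus $W$ is the region $\vartheta>0$. By (1.4), the leaves obey $d\vartheta/ds=-\lambda_1\vartheta$ and $du/ds=\lambda_2u$ to first order, with $\lambda_1,\lambda_2>0$. So $\partial_\vartheta$ and $\partial_u$ are the two eigenfunctions of winding zero. For fixed $(s,\phi)$, the map $\pi$ embeds a small half disk $\{\vartheta>0\}$ in $B$, and the embedding does not depend on $\phi$.

At a positive end, call the winding number of an eigenfunction its *order*, with the sign chosen so that faster decay means larger order.

**Lemma 2.1**: *Let $E\subset\mathbb R\times W$ be a holomorphic end asymptotic to a cover of $\hat\gamma$. Then $E$ is a positive end. If $E$ is simple and not part of a leaf, then $\pi$ tends to a point $(y,0)$ along $E$. The difference between $E$ and the leaf over $(y,0)$ has order $n\ge1$, and $n$ is the local degree of $\pi$ there.*

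***Proof of Lemma 2.1***: The leading eigenfunction of $E$ has winding zero, since otherwise $\vartheta$ would change sign.

At a negative end it is therefore a multiple of $\partial_u$. Then $E$ has the same leading term as a cover of a leaf in $\{\vartheta=0\}$. The difference of the two either vanishes or has nonzero winding, and both contradict $\vartheta>0$.

At a positive end the leading term is a positive multiple of $e^{-\lambda_1s}\partial_\vartheta$. Exactly one leaf over a point $(y,0)$ has the same leading term. The difference has order $n\geq1$ and size $O(e^{-\lambda s})$ with $\lambda>\lambda_1$. Following the leaves back to a fixed large height multiplies distances by $O(e^{\lambda's})$, where $\lambda'$ can be taken between $\lambda_1$ and $\lambda$. Hence $\pi\to(y,0)$. The local degree is $n$ because $\pi$ embeds the half disks. ∎

**Lemma 2.2**: *Let $C\subset X$ be a holomorphic curve that is closed in $\mathbb R\times Y$, has its boundary over $\partial B$, and contains no leaf. Suppose that its ends are one strip at each of $s=\pm\infty$, asymptotic to a segment, and finitely many simple ends at $\hat\gamma_p^\pm$. Then $C$ is a graph over $B$ minus one point for each of the latter ends, and these ends have $n=1$.*

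***Proof of Lemma 2.2***: By Lemma 2.1, $\pi$ extends to a proper map on $C$ with the punctures filled in. By (S1) this map has positive local degree everywhere. Its degree is 1, as one sees where $|x|$ is large. ∎

Call such a graph a *handle curve* if it has at most one puncture. Both lemmas remain true if $J$ is changed on a compact subset of $X$ in a way that keeps the leaves holomorphic. They also hold with $r_1$ in place of $r_*$.

### b) The linear theory

A *handle operator* is a real linear Cauchy-Riemann operator on a line bundle over $B$, or over $B$ minus an interior point, with the following structure.

- The bundle has a frame $(\partial_\phi,\partial_h)$, in which sections are written $(\varphi',\varsigma')$. The boundary condition is $\varphi'=0$.
- At each end of $B$, the asymptotic operator comes from a path of shears $(\varphi',\varsigma')\mapsto(\varphi'+\ell\varsigma',\varsigma')$ that starts at $\ell=0$ and ends with $\ell<-2$.
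- At a puncture, the asymptotic operator is constant and hyperbolic in a frame relative to which $\partial_\phi$ has order 1.

The normal operator of a handle curve is a handle operator. The second condition is (1.2). For the third, let $\eta$ be the difference between the end and its leaf. The normal component of $\partial_\phi$ is $-\partial_\phi\eta$. The asymptotic operator commutes with rotation, so the leading term of $\partial_\phi\eta$ is again an eigenfunction of order 1.

**Lemma 2.3**: *A handle operator without puncture is invertible. One with a puncture is invertible on the sections of order at least 1. Without that restriction its kernel is a line, on which the order zero coefficient does not vanish.*

***Proof of Lemma 2.3***: At an end of $B$, the eigenfunction with eigenvalue $\lambda$ turns through an angle $\rho(\lambda)\in\pi\mathbb Z$ as it crosses the strip. The solution of the $\lambda=0$ equation that starts at $(0,1)$ ends at $(\ell,1)$, so it turns through an angle in $(0,\pi)$. By monotonicity, $\rho\le0$ for $\lambda<0$ and $\rho\ge\pi$ for $\lambda>0$.

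A nonzero element of the kernel has $\lambda<0$ at $s=+\infty$ and $\lambda>0$ at $s=-\infty$. Its zeros have positive multiplicity. Let $d$ be its degree around the puncture relative to $\partial_\phi$, with $d=0$ if there is no puncture. The restriction on the order says that $d\ge0$. The argument principle gives

$$2\pi\big(\#\{\text{interior zeros}\}+d\big)+\pi\,\#\{\text{boundary zeros}\}=\rho_{+\infty}-\rho_{-\infty}\le-\pi . \tag{2.1}$$

This is impossible, so the operator is injective.

Without a puncture the index is zero, since the two asymptotic operators are joined through invertible ones. With a puncture, deform the operator to be complex linear nearby. The condition $d\ge0$ then says that the singularity is removable, so the index is again zero. Dropping the condition crosses one simple eigenvalue and raises the index by one. ∎

### c) A model curve

**Lemma 2.4**: *Fix a segment $\gamma$ and one of the orbits $\hat\gamma_p^\pm$. There is a path $\{J_\tau\}_{\tau\in[-1,0]}$ with $J_0=J$, each member of which keeps the leaves holomorphic and equals $J$ outside a fixed compact subset of $X\cap\{|h|<\varepsilon\}$, with the following property. Exactly one $J_{-1}$-holomorphic handle curve tends to $\gamma$ as $s\to+\infty$, has $\varphi$ constant on each boundary line, and has a puncture at $(0,0)$ asymptotic to the chosen orbit.*

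***Proof of Lemma 2.4***: Take the orbit $\hat\gamma_p^+$. The other case follows by changing the signs of $\phi$ and $h$.

*Step 1*: Write an end as the end of the leaf over $(0,0)$ plus $\eta$. The equation for $\eta$ is $(\partial_s+A)\eta=\mathcal Q(\eta)$. Here $A$ is the asymptotic operator, and $\mathcal Q$ consists of quadratic terms and of linear terms with coefficients $O(e^{-\lambda_1s})$.

Choose a decaying solution $e^{-\lambda s}\xi$ of $(\partial_s+A)\eta=0$ that has order 1. On a distant half cylinder, $\partial_s+A$ has a right inverse in the Hölder space with weight slightly stronger than $e^{-\lambda s}$. The contraction mapping principle then gives a solution $\eta=e^{-\lambda s}(\xi+o(1))$. This end lies in $W$ because $\lambda>\lambda_1$. By Lemma 2.1 it is a graph over a punctured neighborhood of $(0,0)$.

*Step 2*: Extend this end to a smooth graph in $X\cap\{|h|<\varepsilon\}$ over the punctured strip. Make $\varphi$ constant on each boundary line, and make the graph equal to $\mathbb R\times\gamma$ for $x\gg0$. For $x\ll0$, make it equal to the strip over the segment with one more turn. The allowed values of $h$ in each fiber form an interval, so the only obstruction is the winding of $\phi$. The extra turn accounts for it.

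The tangent planes of this surface are graphs of linear maps from $\operatorname{span}(\partial_s,v)$ to the tangent planes of the leaves. The antilinear parts of these maps have compact support. Extend them by a cutoff function to a tensor $\Xi$ with compact support in $X\cap\{|h|<\varepsilon\}$. Let $J_\tau$ agree with $J$ on the leaves and on their normal bundle, and make the graph of $|\tau|\,\Xi$ complex. The surface is $J_{-1}$-holomorphic.

*Step 3*: Suppose that $\zeta_0\ne\zeta_1$ are two solutions. Winding numbers show that they have the same segment at $s=-\infty$. The function $\Phi=e^{i(\zeta_1-\zeta_0)}-1$ is real on $\partial B$ and has positive zeros. At each end of $B$ it is asymptotic to $i$ times an eigenfunction. So (2.1) applies to $\Phi$, and it gives a contradiction once the degree $d$ of $\Phi$ around the puncture is known to be nonnegative.

Use $Z=e^{i(\phi+is)}$ and $\pi$ as coordinates near $\mathbb R\times\hat\gamma_p^+$. Adding the point where $Z=0$ and $\pi=(0,0)$ turns each of the two ends into a topological disk. Each disk is an orientation preserving graph over either factor, so their local intersection number can be computed in two ways.

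Over the $Z$ disk, it is the degree of the difference of the two values of $\pi$. Since $\pi$ embeds the half disks, this is the order of the difference of the two ends. That order is at least 1, because the ends have the same leading term.

Over $B$, it is the degree of $Z_1-Z_0=Z_0(Z_1/Z_0-1)$. This is $1+d$, since $Z_0$ has degree 1 and $s$ increases with $h$ along each leaf. Hence $d\ge0$. ∎

## 3. Curves that nearly obey Lipshitz's boundary conditions

Fix $h_1$ small enough that $|h|\le2h_1$ lies well inside each annulus. Then fix a small $r_1$ so that, where $r\le2r_1$, each Lipshitz curve with $\mu\le1$ consists of $2G$ graphs with $|h|<h_1/2$. This is possible by (H).

An *$\eta$-curve* is a $J_{HF}$-holomorphic subvariety $C$ of $\mathbb R\times\big(([1,2]\times\Sigma)\setminus N_\eta\big)$ with the following properties.

- It is closed in this space and lies where $1<t<2$.
- It meets each fiber at most $G$ times, and exactly $G$ times if $r>\eta$.
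- As $s\to\pm\infty$ it converges to $G$ chords within $c_0\eta$ of those of a generator.

Its domain $D\ge0$ records its intersection numbers with the strips $\mathbb R\times[1,2]\times\{z\}$ for $z$ outside the annuli.

**Proposition 3.1**: *Fix a bound for $\int_Cw$. If $\eta$ is small and $C$ is an $\eta$-curve with $\mu(D)\le1$, then $D=0$ or $\mu(D)=1$. There is a Lipshitz curve $S$ with domain $D$ such that $C$ is a normal graph over $S$ where $r\ge r_1/2$. Every $C^j$ norm of this graph tends to zero with $\eta$, uniformly in $s$. Where $r\le r_1$, the curve $C$ lies in the annuli and has $|h|<\frac34h_1$.*

***Proof of Proposition 3.1***: Take a sequence $C_n$ with $\eta_n\to0$ and with fixed ends and domain. It is enough to prove the conclusions along a subsequence.

*Step 1*: The area of $C_n$ over a unit interval in $s$ is bounded, since $ds\wedge dt$ contributes at most $G$. Extend $J_{HF}$ slightly beyond $t=1$ and $t=2$, and delete the cylinders over $\{1\}\times\alpha_p$ and $\{2\}\times\beta_p$. By (S2), any sequence of translates of the $C_n$ has a subsequential limit in this open manifold.

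On some components of the limit, $s+it$ is constant. These are copies of $\Sigma$, or of the complement of the $\alpha$ circles at $t=1$, or of the complement of the $\beta$ circles at $t=2$. Each has domain $[\Sigma]$.

Let $S'$ be the union of the other components. By the open mapping theorem it lies where $1<t<2$, so it is a $G$-fold branched cover of the open strip. It can approach $t=1$ only along the $\alpha$ circles, and $t=2$ only along the $\beta$ circles.

A limit with no $w$-area is therefore a union of trivial strips over points where an $\alpha$ circle meets a $\beta$ circle. These points are isolated, so $S'$ converges to such strips as $s\to\pm\infty$. It follows that $S'$ lies in the annuli over a collar of the boundary, with a constant number of sheets in each annulus.

*Step 2*: A limit with positive area has a nonzero domain, because its projection to $\Sigma$ is open on some component. Choose a point $z$ in each region of the diagram. The intersections of $C_n$ with the strips over these points are fixed in number. After passing to a subsequence, they fall into clusters of bounded size whose mutual distances diverge.

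Take a limit at each cluster. Every limit taken away from the clusters is a union of trivial strips, so consecutive cluster limits have matching ends. There is one sheet in each annulus at $s=+\infty$. By Step 1, the same then holds for every limit.

Near the boundary, each $S'$ thus consists of graphs of holomorphic functions whose imaginary parts tend to zero. They extend by Schwarz reflection, so $S'$ is a Lipshitz curve.

*Step 3*: Let $D_i$ be the domains of these Lipshitz curves, and let $j$ be the total multiplicity of the fiber components. Then $D=\sum_iD_i+j[\Sigma]$, so

$$1\ge\mu(D)=\sum_i\mu(D_i)+2j .$$

By (H), $j=0$ and at most one $D_i$ is nonzero, with index 1. Every sequence of translates therefore has a subsequence converging to a translate of one embedded curve or to trivial strips, with multiplicity one. The conclusions follow from (S2). ∎

## 4. The cobordism

### a) Quilts

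*Part 1*: Fix a generator with labels $\hat\upsilon$ and $\mathfrak k_p$. There are two types of problem.

- **(A)** The domain $D\geq0$ starts at $\hat\upsilon$ and has $\mu(D)=1$. There are no punctures.
- **(B)** The domain $D$ is zero. One handle has a puncture at a chosen orbit $\hat\gamma_p^\pm$.

For $\tau\in[0,1]$, a *$\tau$-quilt* consists of a handle curve $C_p$ for each $p$ and a holomorphic curve $C_\Sigma$ in $\mathbb R\times[1+r_*,2-r_*]\times\Sigma$. The latter is a $G$-fold branched cover of the strip, with domain $D$. Its part with $r\le r_1$ consists of $2G$ graphs $\zeta^\Sigma$, one in each annulus, with $|\varsigma^\Sigma|<h_1$. Along each of the $2G$ *seams* $r=r_*$, the pieces obey

$$\varphi^p=\tau\,\varphi^\Sigma,\qquad\varsigma^\Sigma=\tau\,\varsigma^p . \tag{4.1}$$

Both angles are real lifts, measured from the point of $\hat\upsilon$ on that circle, with limits near 0 as $s\to+\infty$. The quilt converges at both ends to $s$-independent solutions. The one at $s=+\infty$ has the labels $\hat\upsilon$ and $\mathfrak k_p$.

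At $\tau=1$ the pieces join to form a holomorphic curve in $\mathbb R\times Y$. At $\tau=0$ they decouple: $C_\Sigma$ has its boundary on the attaching circles, and each $C_p$ has constant angle on its boundary lines.

For type (B), extend the family to $\tau\in[-1,0]$. Use the seam condition for $\tau=0$, and use the structure $J_\tau$ of Lemma 2.4 in the punctured handle.

*Part 2*: An $s$-independent solution is determined by the values $h_p$ on its segments. Because the roles of $\phi$ and $h$ are exchanged where two annuli cross, these values obey

$$\Delta(h_p)=\Delta_p^0+\tau(b_p^+-b_p^-)\pm\tau^2h_q\pm\tau^2h_{q'} . \tag{4.2}$$

Here $b_p^\pm$ are the lifted angles of the relevant intersection points on $\alpha_p$ and $\beta_p$, and $q,q'$ label the other circles through those points. The constant $\Delta^0_p$ is $A_p(\hat\upsilon)-2\pi\mathfrak k_p$, changed by $\mp2\pi$ below a puncture at $\hat\gamma_p^\pm$.

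By (1.2), this system is a contraction and has exactly one solution. At $\tau=1$, the label $\mathfrak k_p$ at the bottom exceeds the one at the top by $\nu_p(D)$ in type (A), and by $\pm1$ for the punctured handle in type (B).

A *quilted operator* consists of a Cauchy-Riemann operator on a line bundle over a surface like $C_\Sigma$, together with $G$ handle operators, coupled by the linearization of (4.1). Folding along a seam turns the coupling into a Lagrangian boundary condition in $\mathbb C^2$, for every $\tau\in[0,1]$. So the operator is elliptic, and its asymptotic operators are self-adjoint.

An element of the kernel of an asymptotic operator obeys $\ell_p\varsigma'_p=\pm\tau^2\varsigma'_q\pm\tau^2\varsigma'_{q'}$. It vanishes because $|\ell_p|>2$. Quilted operators are therefore Fredholm, with index independent of $\tau$. At $\tau=0$ they are direct sums. By Lemma 2.3, the linearization at a quilt of either type has index 1.

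*Part 3*: On the seams, $a_0=-\sqrt6\,h\,d\phi$, and (4.1) preserves this form. The seam terms therefore cancel in Stokes' theorem. So the total integral of $w$ depends only on $\tau$, the ends and the domain, even for pieces that are merely smooth.

As a segment varies, the integral of $a_0$ along it varies by $-\sqrt6\,h\,d\Delta$. Its integral over $\hat\gamma_p^\pm$ is $2\pi\sqrt6\,h_0$. Since $|h|\le h_0<\varepsilon$,

$$\int_{C_\Sigma}w+\sum_p\int_{C_p}w=\operatorname{area}(D)+O(\varepsilon). \tag{4.3}$$

Consider a $J$-holomorphic quilt with zero domain and no puncture. By (4.2) its two ends are equal. Its $w$-area is then that of the $s$-independent solution, which is zero. So *such a quilt is independent of $s$*.

### b) The a priori bound

**Lemma 4.1**: *Put $K=2h_1/r_1$. For every quilt, $|\varsigma^\Sigma|\le\varepsilon+Kr$ where $r\le r_1$, and $|\varsigma^p|\le\varepsilon+Kr_*$.*

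***Proof of Lemma 4.1***: It is enough to bound $\varsigma$ from above. Where $\varsigma^p>\varepsilon$, the curve $C_p$ lies in the standard region, so both $\varsigma^p$ and $r>0$ are harmonic there. This set has compact closure in $C_p$, since $|h|\le h_0$ on the limits of all its ends. Put

$$U^p=\varsigma^p-\varepsilon-Kr,\qquad U^\Sigma=\varsigma^\Sigma-\tau(\varepsilon+Kr_*)-K(r-r_*).$$

The first is defined where $\varsigma^p\ge\varepsilon$, and it is negative where $\varsigma^p=\varepsilon$. The second is defined for $r_*\le r\le r_1$, and it is negative at $r=r_1$. The Cauchy-Riemann equations and (4.1) give $\partial_r\varsigma^p=\tau\,\partial_r\varsigma^\Sigma$ on the seams.

Suppose that $\tau>0$. Then $\tau U^p$ and $U^\Sigma$ agree on the seams, and $U^\Sigma<0$ for large $|s|$. If either is positive somewhere, their common maximum is attained on a seam. There Hopf's lemma gives $\partial_r\varsigma^\Sigma<K$, while $\partial_r\varsigma^p\ge K$. This contradicts $\partial_r\varsigma^p=\tau\,\partial_r\varsigma^\Sigma$.

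Suppose that $\tau\le0$, and use the formulas with $\tau=0$. Then $U^\Sigma$ vanishes on the seam, so $U^\Sigma\le0$. Also $\partial_rU^p=-K$ on the seam, so $U^p$ has no positive maximum. The change from $J$ to $J_\tau$ plays no part, since it occurs where $|h|<\varepsilon$. ∎

Thus $C_\Sigma$ defines an $\eta$-curve with $\eta=(1+2K)\varepsilon$, and (4.3) bounds its area. (For $\tau\le0$ its boundary is on the attaching circles, so its area is that of $D$.) Take $\delta$ small enough that Proposition 3.1 applies and $\eta<h_1/2$. This is the only kind of smallness that the proof requires.

Each quilt then lies near exactly one translation orbit of Lipshitz curves. The open conditions $|\varsigma|<h_1$ in the definition of a quilt hold with a uniform margin.

Fix a Lipshitz curve $S$ with domain $D$, and normalize the translations as follows. In type (B), require the puncture to be at $(0,0)$. In type (A), choose a point of $S$ with $r>r_1$ at which $\partial_s$ is not tangent to $S$. Require $C_\Sigma$ to be close to $S$, with its displacement at that point orthogonal to the normal part of $\partial_s$.

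Let $\mathcal N$ be the space of pairs consisting of a parameter $\tau$ and a normalized $\tau$-quilt near $S$. At a fixed $\tau$, the normalized problem has index zero.

### c) Compactness

**Proposition 4.2**: *The space $\mathcal N$ is compact.*

***Proof of Proposition 4.2***: Constants in this proof may depend on $\delta$ and $J$, but not on the element of $\mathcal N$.

*Step 1*: This step bounds derivatives on $C_\Sigma$ and near the seams. Let $\zeta^*$ be the complex conjugate of $\zeta^p$ reflected across a seam. For $\tau\ge0$, the functions $\zeta^\Sigma+\tau\zeta^*$ and $\tau\zeta^\Sigma-\zeta^*$ are holomorphic and have bounded imaginary parts. By (4.1), the first is real on the seam and the second is imaginary there.

Schwarz reflection bounds all derivatives of both functions. The linear system that defines them has determinant $-1-\tau^2$, so the same bounds hold for $\zeta^\Sigma$ and $\zeta^p$. For $\tau<0$, the equation for $\zeta^p$ has an extra bounded smooth term and $\varphi^p$ vanishes on the seam. Boundary elliptic estimates then give the same conclusion.

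With Proposition 3.1, this bounds all derivatives of $C_\Sigma$. It also bounds the lifted angles on the seams.

*Step 2*: This step bounds the area of $C_p$ over each unit interval in $s$. First, (4.3) bounds $\int|w|$. This is clear for $\tau\geq0$, where $w\ge0$ on the quilt. For $\tau<0$, it can be negative only on the compact set where $J_\tau\ne J$. There $w+c\,\pi^*(dx\wedge d\hat u)$ tames $J_\tau$ for large $c$, and the second term has bounded integral because $C_p$ is a graph.

Next, consider the integral of $a_0$ over the part of the seams below a height $s$. It can be computed on $C_\Sigma$. Choose a 1-form on $\Sigma$ whose derivative equals $w$ on the annuli. On each annulus it differs from $a_0$ by a closed form, whose integral along the seam is bounded by Step 1. Stokes' theorem on $C_\Sigma$ now bounds the integral in question, since $C_\Sigma$ has bounded $w$-area and slices of bounded length.

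Stokes' theorem on the handle curves then bounds the integral of $a$ over their slices at height $s$. As $ds\wedge a+c\,w$ tames $J$ on the handles for large $c$, the area bound follows.

*Step 3*: Take a sequence in $\mathcal N$ with $\tau_n\to\tau$. By (S2) and Steps 1 and 2, any sequence of translates has a subsequential limit. A limit with no $w$-area is an $s$-independent solution, together with cylinders over $\hat\gamma_p^\pm$. These form a discrete set, and the total area is bounded. So a subsequence converges to a broken limit with finitely many nontrivial levels whose ends match.

In a handle, the limit lies in $\overline W\cap\{|h|\le h_1/2\}$. The only leaves in this set are the annuli with $u=0$. A component that is neither such an annulus nor a cylinder over $\hat\gamma_p^\pm$ lies in $W$, because by (S1) it would otherwise cross $\partial W$. By Lemma 2.1, it has no negative end at $\hat\gamma_p^\pm$.

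So the total multiplicity of the orbits $\hat\gamma_p^\pm$ cannot increase from one level to the next one below. It is at most 1 at the top, which excludes the annuli. By Lemma 2.2, every level is now a quilt, possibly accompanied by one cylinder. No level has a puncture in type (A), and exactly one level has a puncture in type (B).

*Step 4*: Call a level *central* if it is obtained without translating. All other levels have zero domain, since $C_\Sigma$ stays close to $S$.

In type (B), the puncture belongs to the central level. Indeed, $\varphi$ winds once around a small circle about the puncture of the limit. The convergence over that circle is smooth, so it encloses the punctures of the translated curves. The translations are therefore bounded.

Every other level is thus $J$-holomorphic, with zero domain and no puncture. It is independent of $s$ by Part 3 of Section 4a. So nothing breaks, and (S3) gives convergence in $\mathcal N$. ∎

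### d) The count

**Proposition 4.3**: *Orient the determinant lines continuously over the family of normalized problems. There is exactly one element of $\mathcal N$ with $\tau=0$, and it is regular. If the elements with $\tau=1$ are regular, their signed count equals its sign. In particular, elements with $\tau=1$ exist.*

***Proof of Proposition 4.3***: Take $\tau\le0$. The unpunctured handle curves have constant boundary angles, so they are trivial strips.

In type (A), a rescaling makes $C_\Sigma$ a Lipshitz curve for a structure that tends to $J_{HF}$ as $\varepsilon\to0$. By (H) and the implicit function theorem, there is exactly one such curve near $S$ modulo translation. It is regular, and its determinant line is identified with that of $S$. The handle operators are invertible by Lemma 2.3.

In type (B), $C_\Sigma$ consists of trivial strips. By Lemma 2.3 and Proposition 4.2, the part of $\mathcal N$ with $\tau\le0$ is a covering space of $[-1,0]$. It has one sheet by Lemma 2.4.

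Now take $\tau>0$. An element of a cokernel that vanishes on the part of $C_\Sigma$ where $r>r_1$ vanishes on all of $C_\Sigma$, by unique continuation. It then vanishes on the handle curves, because the seam condition is the graph of an isomorphism.

By compactness, there is therefore a finite dimensional space $V$ of sections over $S$, compactly supported where $r>r_1$, that spans every cokernel. The solutions with an error term in $V$ form a manifold near $\mathcal N$. Prescribe the error by a small generic path in $V$ that vanishes near $\tau=0$ and $\tau=1$. The solutions near $\mathcal N$ then form a compact oriented 1-manifold joining the two counts.

The same argument modulo 2 needs no orientation, and it shows that the set with $\tau=1$ is not empty. ∎

## 5. Proof of Theorem 1.1

### a) The grading

Given any domain $D$, choose a smooth Whitney disk for it that is transverse to the diagonal. It defines a surface $C_\Sigma$ that covers the strip with simple branch points of either sign. Let $b$ be their signed number. Complete $C_\Sigma$ by smooth unpunctured graphs in the handles to get a surface $C\subset\mathbb R\times W$ joining two generators. Call its class the *lift* of $D$.

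**Lemma 5.1**: *The lift of $D$ has $I=\mu(D)$. A plane $P_p^\pm$ with trivial cylinders has $I=1$, and so does a 1-quilt of type (B).*

***Proof of Lemma 5.1***: Push $C$ off itself along a generic small vector field tangent to the leaves. The zeros of the field contribute $c_1$ to the intersection number. Each branch point contributes its sign, as one sees from the models $\omega=\zeta^2$ and $\bar\omega=\zeta^2$, where $\omega=s+it$. So $Q=c_1+b$, and $I=2c_1+CZ+b$.

Now take a quilted operator on the pullback to $C$ of the tangent bundle of the leaves. At $\tau=1$ its index is $\chi(C)+2c_1+CZ$. At $\tau=0$ the handles contribute nothing, by Lemma 2.3. The Riemann-Roch formula with corners ([L, Section 4]) gives $\chi(C_\Sigma)-G+2e(D)$ for the rest.

Since $\chi(C)=\chi(C_\Sigma)-G$, it follows that $2c_1+CZ=2e(D)$. Then (S5) gives $I=\mu(D)$.

A 1-quilt of type (B) exists by Proposition 4.3. It is embedded and has Fredholm index 1. A plane is embedded, and $\partial_s$ defines a nowhere zero normal section of order zero, so its Fredholm index is also 1. In both cases (S4) gives $I=1$. ∎

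Adding cylinders over other orbits $\hat\gamma_q^\pm$ does not change $I$, since they are disjoint from these surfaces. Any two generators are joined by a chain of the classes in Lemma 5.1, used in either direction. Each class changes $gr_{ech}$ and $gr_{HF}(\hat\upsilon)+2k+\sum_p|o_p|$ by the same amount. This proves the fourth bullet of the theorem.

### b) The curves of index one

**Lemma 5.2**: *After discarding cylinders over the orbits $\hat\gamma_p^\pm$, the elements of $\mathcal M_1$ are exactly the 1-quilts of types (A) and (B), and the planes $P_p^\pm$ together with trivial cylinders.*

***Proof of Lemma 5.2***: Let $C\in\mathcal M_1$, and let $C_0$ be its component that is not translation invariant. If $C_0$ is a leaf, then it is a plane. Indeed, every other leaf has an even number of ends, all positive hyperbolic, and would make $I$ even.

Suppose that $C_0$ is not a leaf. Its intersection number with the spheres is zero, so it misses them. By (S1) it then misses the planes and the leaves in $\partial W$, which are limits of spheres. It also misses $\mathbb R\times\hat\gamma_p^\pm$, since at an intersection point it would wind around the orbit and meet the spheres.

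So $C$ lies in $\mathbb R\times W$ once the cylinders over $\hat\gamma_p^\pm$ are discarded. By Lemma 2.1 its ends at these orbits are positive. Let $j$ be their number and let $D$ be the domain of $C$.

The closure of $W$ retracts onto $\Sigma$ with an annulus attached from $\beta_p$ to $\alpha_p$ for each $p$. Work in this complex. A chain with zero domain is a combination of the annuli, so it cannot change any label $\mathfrak k_p$, and it vanishes if it is closed. The class of $C$ is therefore the lift of $D$ followed by $j$ classes of type (B). Lemma 5.1 gives

$$1=\mu(D)+j .$$

Thus $\mu(D)\le1$, and the computation for (4.3) bounds $\int_Cw$ independently of $\delta$ and of the labels $\mathfrak k_p$. Since $C$ meets each closed leaf $G$ times, its part in the standard region is an $\varepsilon$-curve.

By Proposition 3.1, either $\mu(D)=1$ and $j=0$, or $D=0$ and $j=1$. The same proposition shows that the part of $C$ with $r\le r_1$ splits into one piece for each handle, with $|h|<h_1$. Each piece is a graph by Lemma 2.2. So $C$ is a 1-quilt.

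Conversely, a 1-quilt is embedded and has $I=1$. Its components with zero domain and no puncture are translation invariant. The curve $S$ has at most one nontrivial component by (H), so the quilt lies in $\mathcal M_1$. ∎

Since $J\in\mathcal J_{ech}$, the 1-quilts are regular. Proposition 4.3 now shows that each Lipshitz curve of index 1 contributes $\pm1$ to $\partial_{ech}$. So does each choice of puncture, and each plane.

### c) The signs

*Part 1*: The coherent orientations of [BM] and [HT, Section 9.5] can be stated as follows. Each orbit has an orientation line, which is odd exactly when the orbit is positive hyperbolic. An orbit set $\Theta$ has the graded tensor product $\mathfrak o_\Theta$ of these lines.

Any Cauchy-Riemann operator on a line bundle, with ends $\Theta$ and $\Theta'$, has its determinant line identified with $\operatorname{Hom}(\mathfrak o_\Theta,\mathfrak o_{\Theta'})$. The identification is continuous in the operator and in its invertible asymptotic operators. It is compatible with linear gluing, and with disjoint union under the Koszul rule.

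A curve in $\mathcal M_1$ contributes the homomorphism given by $\partial_s$. A coherent system is a choice of generators for the lines.

For fixed $\hat\upsilon$, the asymptotic data of quilted operators form a contractible set. They consist of complex structures and paths of shears with $\ell_p<-2$, and they give invertible operators for all $\tau$. So the orientation lines of the orbits that cross the handles combine, for every choice of the $\mathfrak k_p$, into a single line $\mathfrak o_{\hat\upsilon}$. Choose a generator for it. By (S4) and Lemma 5.1, its parity is that of $gr_{HF}(\hat\upsilon)$ plus a constant.

Deforming $\tau$ to 1 now orients the determinant line of any quilted operator. This orientation is continuous, and it commutes with linear gluing. So Proposition 4.3 reduces each sign to a computation at $\tau=0$.

*Part 2*: In type (A), the operator at $\tau=0$ is the sum of the operator $\mathcal D_S$ of the Lipshitz curve and of invertible handle operators. The latter range over a connected set. Part 1 therefore gives an isomorphism

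$$\det\mathcal D_S\cong\operatorname{Hom}(\mathfrak o_{\hat\upsilon},\mathfrak o_{\hat\upsilon'})$$

that does not depend on the labels $\mathfrak k_p$ or $o_p$. It is compatible with gluing, because gluing two unpunctured handle operators gives a third.

The construction uses only a surface with a line bundle and boundary conditions, so it applies to maps that are not holomorphic. It also commutes with the complex linear operations of adding a handle to the source or twisting the bundle at an interior point. It therefore defines a coherent system in the sense of [L, Section 6], with the complex orientation on the class $[\Sigma]$. For this system, the quilts of type (A) contribute $\sum_D\partial_D$.

*Part 3*: At each of $\hat\gamma_p^\pm$, use the frame whose first vector is $\partial_\vartheta$. In these frames the two asymptotic operators are joined by a path of constant hyperbolic operators with $\partial_\vartheta$ as decaying eigenvector. This identifies their orientation lines.

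The normal operators of $P_p^+$ and $P_p^-$ are then homotopic. Along the homotopy, the argument principle shows that a nonzero kernel element has order zero. The index is 1, so the kernel is a line oriented by the order zero coefficient. This coefficient is negative for the translation field of both planes, since both approach their orbit from $\vartheta<0$. The two planes therefore have the same sign. Choose the common generator of the two lines so that they contribute $\iota_p^+$ and $\iota_p^-$.

In type (B), the operator at $\tau=0$ is the sum of invertible operators and one punctured handle operator. Any two punctured handle operators are homotopic. Indeed, $\partial_\phi$ has the same degree at the puncture for both, so the bundles are isomorphic with all their framings. By Lemma 2.3, the order zero coefficient orients the kernel throughout. This coefficient is positive for the translation field, since the curve approaches its orbit from $\vartheta>0$.

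The sign of the type (B) count is therefore the same for $\hat\gamma_p^+$ and $\hat\gamma_p^-$, and for all values of the $\mathfrak k_q$. Denote it by $a_p(\hat\upsilon)$, measured relative to $\iota_p^\pm$.

This sign does not depend on $\hat\upsilon$. Take any unpunctured quilted operator from $\hat\upsilon$ to $\hat\upsilon'$. Glue a type (B) operator to its top, or else to its bottom. At $\tau=0$ the two results are homotopic, by sliding the puncture along its strip, and the homotopy preserves the orientation of the kernel in that handle. The two compositions thus agree up to the Koszul sign. The contraction $\iota_p^\pm$ obeys the same rule, so $a_p(\hat\upsilon)=a_p(\hat\upsilon')$.

*Part 4*: With Lemma 5.2, this shows that

$$\partial_{ech}=\sum_D\partial_D+\sum_p\big((1+a_pT_p)\,\iota_p^++(1+a_pT_p^{-1})\,\iota_p^-\big),\qquad a_p=\pm1 .$$

Multiply each generator by $\prod_pa_p^{\mathfrak k_p}$. This replaces every $a_p$ by 1 and multiplies $N(D)$ by $\prod_pa_p^{\nu_p(D)}$. Since $\nu$ is additive, the new counts again come from a coherent system. This proves the first bullet.

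Up to signs of generators, any two coherent Heegaard Floer systems differ by a homomorphism $H_2(M)\to\{\pm1\}$ ([OS], [L, Section 6]). Extend it to a multiplicative function on domains that is trivial on $[\Sigma]$. Multiplying the sign of each curve in $\mathbb R\times Y$ by the value of this function on its domain is compatible with gluing and preserves all the formulas. This proves the last assertion of the theorem.

### d) The endomorphisms

A curve counted by $\mathbb U$ passes through a point of $\mathbb R\times\mathcal H_0$. As in Lemma 5.2, it must contain the sphere through that point. The sphere is then its one component that is not translation invariant. It has its complex orientation and meets $\gamma^{(z_0)}$ once. This gives the second bullet, as is also observed in the appendix of [KLTII].

A quilt with domain $D$ has intersection number $n_z(D)$ with $\gamma^{(z)}$. It misses every $\hat\imath_p$, since it lies in $W$. The planes miss $\gamma^{(z_0)}$ and the cycles $\hat\imath^{(z)}$. The only plane that meets $\hat\imath_p$ is $P_p^+$, with intersection number 1.

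These weights are constant on each family of curves counted in Proposition 4.3. Inserting them in the formula for $\partial_{ech}$ gives the third bullet and completes the proof of Theorem 1.1. ∎

## References

[BM] F. Bourgeois and K. Mohnke, *Coherent orientations in symplectic field theory*, Math. Z. 248 (2004).

[CGH] V. Colin, P. Ghiggini and K. Honda, *The equivalence of Heegaard Floer homology and embedded contact homology* I–III, Publ. Math. IHÉS 139 (2024).

[H1] M. Hutchings, *An index inequality for embedded pseudoholomorphic curves in symplectizations*, J. Eur. Math. Soc. 4 (2002).

[H2] M. Hutchings, *The embedded contact homology index revisited*, CRM Proc. Lecture Notes 49 (2009).

[HT] M. Hutchings and C. H. Taubes, *Gluing pseudoholomorphic curves along branched covered cylinders II*, J. Symplectic Geom. 7 (2009); arXiv:0705.2074.

[HWZ] H. Hofer, K. Wysocki and E. Zehnder, *Properties of pseudoholomorphic curves in symplectisations* I, Ann. Inst. H. Poincaré 13 (1996); II, Geom. Funct. Anal. 5 (1995).

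[KLTI] Ç. Kutluhan, Y.-J. Lee and C. H. Taubes, *HF=HM I: Heegaard Floer homology and Seiberg-Witten Floer homology*, Geom. Topol. 24 (2020), 2829–2854; arXiv:1007.1979.

[KLTII] Ç. Kutluhan, Y.-J. Lee and C. H. Taubes, *HF=HM II: Reeb orbits and holomorphic curves for the ech/Heegaard Floer correspondence*, Geom. Topol. 24 (2020), 2855–3012; arXiv:1008.1595.

[KLTIII] Ç. Kutluhan, Y.-J. Lee and C. H. Taubes, *HF=HM III: Holomorphic curves and the differential for the ech/Heegaard Floer correspondence*, Geom. Topol. 24 (2020), 3013–3218; arXiv:1010.3456.

[L] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006), 955–1096.

[L2] R. Lipshitz, *Correction to the article: A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 18 (2014); arXiv:1301.4919.

[MW] M. Micallef and B. White, *The structure of branch points in minimal surfaces and in pseudoholomorphic curves*, Ann. of Math. 141 (1995).

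[OS] P. Ozsváth and Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004), 1027–1158.

[R] J. Rasmussen, *Floer homology and knot complements*, Ph.D. thesis, Harvard (2003); arXiv:math/0306378.

[RS] J. Robbin and D. Salamon, *Asymptotic behaviour of holomorphic strips*, Ann. Inst. H. Poincaré 18 (2001).

[S] R. Siefring, *Relative asymptotic behavior of pseudoholomorphic half-cylinders*, Comm. Pure Appl. Math. 61 (2008).

[T] C. H. Taubes, *The structure of pseudoholomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$*, Geom. Topol. 2 (1998).

[W] C. Wendl, *Automatic transversality and orbifolds of punctured holomorphic curves in dimension four*, Comment. Math. Helv. 85 (2010).

[WW] K. Wehrheim and C. Woodward, *Pseudoholomorphic quilts*, J. Symplectic Geom. 13 (2015); arXiv:0905.1369.
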